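\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Integration of omni-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

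\begin{abstract}
The omni-Lie algebra $\E_n=\gl_n\times\R^n$ contains every real Lie algebra of
dimension $n$ as the graph of its adjoint representation. Weinstein asked for a
global object which plays the same role for Lie groups. Our answer comes in two
parts. In the first, we integrate $\E_n$ into a smooth loop in which all graphs
are tangent to local groups, and we show that a manifold with a product which
integrates all of them globally exists if and only if $n\leq 2$.

In the second, we ask for only one copy of each Lie algebra. We integrate
$\E_{3n}$ into a loop which contains a closed subgroup for every Lie algebra of
dimension at most $n$. We also embed all simply connected Lie groups of dimension
at most $n$ into one analytic loop of dimension $O(n^2)$. This order is optimal.
\end{abstract}

\section*{Introduction}

This article answers a question in Lie theory raised by A.~Weinstein in 1999
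\cite{Wei}, namely whether there is an \emph{omni-Lie group}: a single global object
which integrates the omni-Lie algebra and contains the Lie groups of a given
dimension.

The classical way of putting all Lie algebras of dimension $n$ into one object is
Ado's Theorem. It embeds them into some $\gl_N$, and $\GL_N$ then contains a Lie
group for each of them. The embedding involves choices, and the general bound for
$N$ in \cite{BurMoe} is exponential in $n$. Weinstein observed that a small and
canonical container exists once the Jacobi identity is given up. Put $V=\R^n$.
The \emph{omni-Lie algebra} is $\E_n=\gl(V)\times V$ with the bracket
\begin{equation}\label{omni}
\llbracket (A,v),(B,w)\rrbracket=\Big([A,B],\tfrac12(Aw-Bv)\Big).
\end{equation}
For every Lie bracket $\mu$ on $V$, the graph $\{(\ad^\mu_x,x)\,:\,x\in V\}$ is a
subalgebra isomorphic to $(V,\mu)$. The main question of \cite{Wei} is whether
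this picture can be integrated.

Kinyon and Weinstein \cite{KinWei} recognized (\ref{omni}) as a skew-symmetrized
Leibniz bracket and integrated every such bracket into a global non-associative
product. On a Lie subalgebra their product is in general not a group law. Sheng
and Zhu \cite{SheZhu} integrated the Lie $2$-algebra attached to $\E_n$ into a Lie
$2$-group, in which the graphs give sub-objects equivalent to Lie groups. This is
an answer in the setting of Lie $2$-groups, and it leaves open whether a manifold
with a product can do the job. The integrations of Leibniz algebras by Kinyon
\cite{Kin}, Covez \cite{Cov} and Bordemann--Wagemann \cite{BorWag} yield racks,
which carry a conjugation but no multiplication.

Our starting point is an idea of Dherin and Wagemann \cite{DheWag}, who build on
Bass (see \cite{FenRou}) and Kinyon. They integrate an algebra by integrating only
its adjoint action, and realize the result as the graph
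$$R_\mu=\{(e^{\ad_x},x)\,:\,x\in V\}\subset\GL(V)\times V.$$
Conjugation on $R_\mu$ is given by a formula in which $\mu$ no longer appears, so
that it extends to the ambient manifold. We do the same for the product. The
Baker--Campbell--Hausdorff (BCH) formula can be written
$$x*y=x+C(e^{\ad_x},e^{\ad_y})\,y$$
with a matrix function $C$ independent of $\mu$, and this defines a loop on
$\GL(V)\times V$.

Weinstein's question is informal, and it has two natural readings. The first part
of the paper (Sections 1 to 3) treats the strict one. We call \emph{omni-Lie group of
rank $n$} a manifold with a smooth unital product and tangent algebra $\E_n$, such
that every graph is tangent to a homomorphism from a Lie group. No identity is
imposed on the product. Our loop has this property locally, and it has it globally
for split solvable brackets (Theorem \ref{loop}). In general, however, there is an
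obstruction:

\medskip
\noindent{\bf Theorem \ref{dichotomy}}\quad{\it An omni-Lie group of rank $n$ exists
if and only if $n\leq 2$.}
\medskip

The obstruction comes from the way in which different graphs intersect. In the
second part (Section 4), we therefore ask for only one copy of each Lie algebra.
The rack action of $\GL(V)$ consists of automorphisms of our loop, and we use it to
carry the semisimple part of the adjoint action. This gives our main theorem:

\medskip
\noindent{\bf Theorem \ref{main}}\quad{\it
\begin{enumerate}
\item There is a smooth loop with tangent algebra $\E_{3n}$ such that every real Lie
algebra of dimension at most $n$ is isomorphic to an isotropic subalgebra of
$\E_{3n}$ which is tangent to a closed subgroup.
\item There is a real analytic loop of dimension $O(n^2)$ which contains every simply
connected Lie group of dimension at most $n$ as a closed subgroup.
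\item A manifold with a smooth unital product which contains a closed subgroup for
every Lie algebra of dimension $n$ has dimension at least $\frac{2}{27}n^2-O(n)$.
\end{enumerate}}

Thus Ado's Theorem has a non-associative version of quadratic size, which also
covers non-linear groups such as the universal cover of $\mathrm{SL}_2(\R)$. We do not
know whether $3n$ can be replaced by $n$ in the first assertion.

\section{Preliminaries on omni-Lie algebras and loops}

Lie algebras are real and finite-dimensional. Manifolds are Hausdorff and
finite-dimensional. For a Lie bracket $\mu$ on $V=\R^n$, we denote by $G_\mu$ the
connected, simply connected Lie group with Lie algebra $(V,\mu)$.

\subsection{Lie algebras as graphs}

The bracket (\ref{omni}) is the skew-symmetrization of the hemi-semi-direct product
Leibniz bracket $([A,B],Aw)$ of \cite{KinWei}. A subspace of $\E_n$ is called
\emph{isotropic} if $Aw+Bv=0$ for any two of its elements $(A,v)$ and $(B,w)$.

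\begin{lem}\label{graph}
Let $\rho:\g\to\gl(V)$ be a representation of a Lie algebra and let $p:\g\to V$ be a
linear map with $\rho(x)p(y)=p([x,y])$. Then $(\rho,p):\g\to\E_n$ preserves brackets
and has isotropic image.
\end{lem}

\begin{proof}
We have $\rho(x)p(y)=p([x,y])=-\rho(y)p(x)$, and both claims follow.
\end{proof}

The graphs are the case $\rho=\ad$, $p=\mathrm{id}$. The group $\GL(V)$ acts on $\E_n$
and on $\GL(V)\times V$ by
$$k\cdot(b,w)=(kbk^{-1},kw).$$
The operation $(a,v)\rhd(b,w)=a\cdot(b,w)$ makes $\GL(V)\times V$ a \emph{linear Lie
rack} in the sense of \cite{Kin}. Following \cite[Section 3.3]{DheWag}, we put
$$j_\mu(x)=(e^{\ad^\mu_x},x),\qquad R_\mu=j_\mu(V).$$
This is a closed submanifold. For an automorphism $k$ of $\mu$, we have
$k\,\ad_x\,k^{-1}=\ad_{kx}$, whence
\begin{equation}\label{equivariance}
k\cdot j_\mu(x)=j_\mu(kx).
\end{equation}
In particular $j_\mu(x)\rhd j_\mu(y)=j_\mu(e^{\ad_x}y)$.

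\subsection{Smooth loops}

\begin{defi}
A unital manifold is a manifold $\Omega$ with a smooth product and a two-sided unit
$1$. It is a loop if all translations $L_p:q\mapsto pq$ and $R_p:q\mapsto qp$ are
diffeomorphisms. A homomorphism is a smooth map preserving product and unit. A closed
subgroup is the image of a homomorphism from a Lie group which is a closed embedding.
\end{defi}

In a chart centered at $1$, the product reads
\begin{equation}\label{taylor}
pq=p+q+\beta(p,q)+\text{terms of order at least }3,
\end{equation}
with $\beta$ bilinear. The \emph{tangent algebra} of $\Omega$ is $T_1\Omega$ with the
bracket $\beta(\xi,\eta)-\beta(\eta,\xi)$, see \cite{HofStr}. If $f$ is a homomorphism,
then $df\,\beta(\xi,\eta)$ and $\beta'(df\,\xi,df\,\eta)$ differ by the Hessian of $f$,
which is symmetric. So $df$ preserves brackets, and the bracket does not depend on
the chart. For a Lie group, it is the Lie bracket.

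For $\xi\in T_1\Omega$, consider the vector field $p\mapsto d(L_p)_1\,\xi$. Let
$\Exp(\xi)$ be the value at time one of its integral curve starting at $1$. The map
$\Exp$ is defined and smooth on an open subset of $T_1\Omega$ containing $0$, and its
derivative at $0$ is the identity. We write $\Log$ for its local inverse.

\begin{lem}\label{exp}
Let $f:G\to\Omega$ be a homomorphism from a Lie group. For every $x$ in the Lie algebra
of $G$, the vector $df(x)$ lies in the domain of $\Exp$, and $f(\exp x)=\Exp(df(x))$.
\end{lem}

\begin{proof}
The curve $c(t)=f(\exp tx)$ satisfies $c(t+s)=c(t)c(s)$. Differentiating at $s=0$ shows
that it is the integral curve belonging to $df(x)$.
\end{proof}

\begin{defi}\label{def_omni}
Let $\Omega$ be a unital manifold whose tangent algebra is identified with $\E_n$. A Lie
bracket $\mu$ on $V$ is integrated in $\Omega$ if there is a homomorphism
$G_\mu\to\Omega$ with differential $x\mapsto(\ad^\mu_x,x)$. We call $\Omega$ an omni-Lie
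group of rank $n$ if all Lie brackets on $V$ are integrated in $\Omega$.
\end{defi}

Observe that these homomorphisms need not be injective, and that no continuity in
$\mu$ is required.

\subsection{On the integral form of the BCH-formula}

The functions $\log$ and $\psi(u)=\frac{u\log u}{u-1}$ are holomorphic on
$\C\setminus(-\infty,0]$. The function $\psi$ is positive on the positive axis, with
$\psi(1)=1$ and $\psi'(1)=\frac12$. We apply both functions to real matrices by
functional calculus, write $b^t=e^{t\log b}$, and put
$$I(a,b)=\int_0^1\psi(ab^t)\,dt$$
whenever $b$ and all $ab^t$, $0\leq t\leq1$, have no eigenvalue in $(-\infty,0]$.

A Lie algebra is \emph{split solvable} if the operators $\ad_x$ are simultaneously
triangular in some real basis. The exponential map of its simply connected group is
then a diffeomorphism \cite{Dix}. Nilpotent Lie algebras are split solvable, and so are
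all Lie algebras of dimension at most $2$. Write $x*y=\log(\exp x\exp y)$. The following
formula is classical.

\begin{lem}\label{bch}
Let $\mu$ be a Lie bracket on $V$. Suppose that $x,y\in V$ are small, or that $\mu$ is
split solvable. Put $a=e^{\ad_x}$ and $b=e^{\ad_y}$. Then
$$x*y=x+I(a,b)y\qquad\text{and}\qquad I(1,b)y=y.$$
\end{lem}

\begin{proof}
Let $z(t)=x*(ty)$. The formula for the derivative of $\exp$ gives
$\frac{1-e^{-\ad_z}}{\ad_z}\,z'=y$. In both cases the eigenvalues of $\ad_y$ and
$\ad_{z(t)}$ have imaginary part in $(-\pi,\pi)$. Hence $\log b=\ad_y$ and
$\log(ab^t)=\ad_{z(t)}$, so that $z'=\psi(ab^t)y$. Integration gives the first formula.
The second holds because $b^ty=y$.
\end{proof}

\section{Integration using the adjoint action}

In Lemma \ref{bch}, the bracket enters only through the matrices $a$ and $b$. In this
section, we turn this into a product on the whole linear Lie rack.

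\subsection{Extending the BCH operator}

Let $\mathcal T$ be the set of pairs $(a,b)\in\GL(V)^2$ which are simultaneously upper
triangular with positive diagonal in some real basis. The use of cut-off functions of
the spectrum in the next lemma is borrowed from \cite{BorWag}.

\begin{lem}\label{operator}
There is a smooth map $C:\GL(V)^2\to\GL(V)$, equivariant under conjugation, such that
$C(1,b)=1$ for all $b$, and
$$C(a,b)=I(a,b)\,I(1,b)^{-1}$$
in a neighborhood of $\mathcal T$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the space of monic real polynomials of degree $n$, and denote by
$\chi_a\in\mathcal P$ the characteristic polynomial of $a$. Let $\mathcal P^\times$ be the
open set of polynomials with non-zero constant term, and $\mathcal P^\circ$ the open set
of those without roots in $(-\infty,0]$.

The polynomials with only positive roots form a closed subset of $\mathcal P^\times$.
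Choose a smooth function $\varphi_1$ on $\mathcal P^\times$ which equals $1$ near this
subset and has support in $\mathcal P^\circ$. For $f=\log$ or $f=\psi$, put
$f^\flat(a)=\varphi_1(\chi_a)f(a)$, extended by zero. Then
$$I^\flat(a,b)=\int_0^1\psi^\flat\big(a\,e^{t\log^\flat b}\big)\,dt$$
is a smooth equivariant map $\GL(V)^2\to\gl(V)$ which agrees with $I$ near $\mathcal T$.

It remains to enforce invertibility. If $(a,b)\in\mathcal T$ has diagonal entries
$a_i,b_i$, then $I(a,b)$ is triangular with diagonal entries
$\int_0^1\psi(a_ib_i^t)\,dt>0$. Consider the set
$$F=\{(\chi_a,\chi_b,\chi_{I(a,b)})\,:\,(a,b)\in\mathcal T\}\subset
\mathcal P^\times\times\mathcal P^\times\times\mathcal P .$$
It is closed. Indeed, if the first two components of a sequence converge in
$\mathcal P^\times$, then along a subsequence all $a_i$ and $b_i$ converge to positive
limits. Moreover, $F$ lies in the open set
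$\mathcal P^\times\times\mathcal P^\times\times\mathcal P^\circ$. Choose a smooth function
$\varphi_2$ with support in this open set and equal to $1$ near $F$, and put
$$Q(a,b)=\exp\Big(\varphi_2\big(\chi_a,\chi_b,\chi_{I^\flat(a,b)}\big)\,\log I^\flat(a,b)\Big),$$
where the argument of $\exp$ is extended by zero. The map $Q$ is smooth and equivariant,
takes invertible values, and agrees with $I$ near $\mathcal T$. As $(a,b)\in\mathcal T$
implies $(1,b)\in\mathcal T$, we may take $C(a,b)=Q(a,b)Q(1,b)^{-1}$.
\end{proof}

\subsection{The loop $\Omega_n$}

Let $\Omega_n$ be the manifold $\GL(V)\times V$ with the product
\begin{equation}\label{product}
(a,v)(b,w)=\big(ab,\;v+C(a,b)w\big).
\end{equation}

\begin{theo}\label{loop}
$\Omega_n$ is a smooth loop with tangent algebra $\E_n$. It has the following properties:
\begin{enumerate}
\item The group $\GL(V)$ acts on $\Omega_n$ by automorphisms.
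\item For every Lie bracket $\mu$ and small $x,y$, we have $j_\mu(x)j_\mu(y)=j_\mu(x*y)$.
\item If $\mu$ is split solvable, this holds for all $x,y$. Thus $R_\mu$ is a closed
subgroup isomorphic to $G_\mu$, and $\mu$ is integrated in $\Omega_n$.
\end{enumerate}
\end{theo}

\begin{proof}
The element $(1,0)$ is a unit because $C(1,b)=1$. Given the product (\ref{product}) and
one of its factors, the first component determines the matrix of the other factor. The
second component then determines its vector, as $C(a,b)$ is invertible. These solutions
are smooth, so $\Omega_n$ is a loop.

Near $a=1$ we have $C(a,1)=\psi(a)=1+\frac12(a-1)+\ldots$ Hence the bilinear term in
(\ref{taylor}) is $\beta((A,v),(B,w))=(AB,\frac12Aw)$, and its commutator is (\ref{omni}).

The first property is the equivariance of $C$. In the situations of the other two, the
pair $(a,b)=(e^{\ad_x},e^{\ad_y})$ is close to $(1,1)\in\mathcal T$ or lies in $\mathcal T$.
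By Lemmas \ref{bch} and \ref{operator},
$$x+C(a,b)y=x+I(a,b)y=x*y.$$
Finally $ab=e^{\ad_{x*y}}$.
\end{proof}

Conjugation in the subgroups $R_\mu$ is the rack product of \cite{DheWag}. If only
nilpotent brackets are of interest, no cut-off is needed:

\begin{prop}\label{analytic}
There is a real analytic loop $\Omega_n^{\rm an}$ of the form (\ref{product}), with tangent
algebra $\E_n$, on which $\GL(V)$ acts by automorphisms, and such that
$j_\nu(x)j_\nu(y)=j_\nu(x*y)$ for all nilpotent brackets $\nu$ and all $x,y\in V$.
\end{prop}

\begin{proof}
Expand $\log\big(I(1+X,1+Y)\,I(1,1+Y)^{-1}\big)$ as a formal power series in non-commuting
variables $X,Y$. It begins with $\frac12X$ and vanishes for $X=0$. Let $P(X,Y)$ be its
part of degree at most $n$, and use $\exp P(a-1,b-1)$ in place of $C(a,b)$. If $a$ and $b$
are simultaneously unitriangular, the omitted monomials vanish on $(a-1,b-1)$, and we get
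$I(a,b)I(1,b)^{-1}$. The proof of Theorem \ref{loop} now applies.
\end{proof}

\section{Obstructions to global integration}

By Lemma \ref{exp}, two graphs which share a vector must share the corresponding
one-parameter subgroup. We combine this with the conjugation relations of the individual
groups. The degenerations which occur are of the kind known from the non-Hausdorff
families of Lie groups of Douady--Lazard \cite{DouLaz} and Coppersmith \cite{Cop}.

\subsection{The obstruction in dimension three}

\begin{theo}\label{dichotomy}
An omni-Lie group of rank $n$ exists if and only if $n\leq 2$.
\end{theo}

\begin{proof}
For $n\leq2$, all brackets are split solvable, and $\Omega_n$ is an omni-Lie group by
Theorem \ref{loop}.

Let $n\geq3$, and suppose that $\Omega$ is an omni-Lie group of rank $n$. Write
$V=\R J\oplus\C\oplus\R^{n-3}$. We use the following Lie brackets, where $w,w'\in\C$,
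$h\in\R$, and the last summand is central:
\begin{align*}
\sigma:&\quad [J,w]=iw, && [w,w']=\mathrm{Im}(\bar ww')\,J,\\
\mu_h:&\quad [J,w]=(h+i)w, && [w,w']=0.
\end{align*}
Put $X_h(y)=(\ad_y^{\mu_h},y)\in\E_n$, and let $f_h:G_{\mu_h}\to\Omega$ be the homomorphism
with differential $X_h$. By Lemma \ref{exp}, the curve
$$\gamma(h)=f_h(\exp4\pi J)=\Exp\big(4\pi X_h(J)\big)$$
is smooth. Now $X_0(J)$ also lies in the graph of $\sigma$, and $\exp4\pi J=1$ in
$G_\sigma=\mathrm{SU}(2)\times\R^{n-3}$. Applying Lemma \ref{exp} to $G_\sigma$, we obtain
$\gamma(0)=1$. Let $\xi=\gamma'(0)=(B,u)\in\E_n$.

Let $\delta$ be $4\pi$ times the projection of $V$ onto $\C$. For $g=\exp4\pi J\in G_{\mu_h}$,
we have $\Ad_g=e^{h\delta}$, that is,
$$g\,\exp(ty)=\exp(te^{h\delta}y)\,g.$$
Apply $f_h$ and differentiate at $t=0$. This gives
$$d(L_{\gamma(h)})_1\,X_h(y)=d(R_{\gamma(h)})_1\,X_h(e^{h\delta}y).$$
By (\ref{taylor}), this equation reads in a chart
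$$X_h(y)+h\,\beta(\xi,X_0(y))=X_h(y)+h\,X_0(\delta y)+h\,\beta(X_0(y),\xi)+O(h^2).$$
Therefore $\llbracket\xi,X_0(y)\rrbracket=X_0(\delta y)$ for all $y\in V$. In terms of the
bracket $\mu_0$, the two components of this identity are
\begin{equation}\label{two}
[B,\ad_y]=\ad_{\delta y},\qquad \tfrac12\big(By+[u,y]\big)=\delta y.
\end{equation}
The second equation for $y=J$ gives $BJ=[J,u]\in\C$. The first one for $y=w\in\C$, applied
to $J$, then gives $B[w,J]=4\pi[w,J]$. So $B$ is multiplication by $4\pi$ on $\C$. Now the
second equation for $y=w$ becomes $[u,w]=4\pi w$. This is impossible for $w\neq0$, because
$[u,w]$ is a real multiple of $iw$.
\end{proof}

\subsection{Solvable Lie algebras}

The next result shows that the word ``split'' cannot be removed from Theorem \ref{loop}.
It also shows that for $n\geq4$, changing the tangent bracket or enlarging the manifold
does not help.

\begin{prop}\label{solvable}
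Let $n\geq4$, and let $\Omega$ be a unital manifold such that $T_1\Omega$ contains $\E_n$ as a
linear subspace. Then there is a solvable Lie bracket $\mu$ on $V$ for which no homomorphism
$G_\mu\to\Omega$ has differential $x\mapsto(\ad^\mu_x,x)$.
\end{prop}

\begin{proof}
Suppose that these homomorphisms exist for all solvable brackets. Write
$V=\R J\oplus\C\oplus\R z\oplus\R^{n-4}$. For $c\in\{0,1\}$, let $\lambda_c$ be the bracket
$$[J,w]=iw,\qquad[w,w']=c\,\mathrm{Im}(\bar ww')\,z,$$
the last two summands being central. Both brackets have the same operator $A=\ad_J$. Since
$e^{2\pi A}=1$, the element $\exp2\pi J$ is central in both groups $G_{\lambda_c}$.

For $k\in\GL(V)$, transporting $\lambda_c$ by $k$ gives a homomorphism $G_{\lambda_c}\to\Omega$
with differential $x\mapsto k\cdot(\ad_x,x)$. By Lemma \ref{exp}, it sends $\exp2\pi J$ to
$$\phi(k)=\Exp\big(2\pi\,k\cdot(A,J)\big),$$
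and it sends $\exp(2\pi\Ad_gJ)$ to $\phi(k\,\Ad_g)$. These two elements of $G_{\lambda_c}$ are
conjugate, hence equal. Thus $\phi$ is constant on the subgroup $H\subset\GL(V)$ generated by
the two adjoint groups.

Let $P=\ad^{\lambda_1}_w$ and $Q=\ad^{\lambda_0}_{w'}$. The operator $[P,Q]$ sends $J$ to
$-\mathrm{Re}(\bar ww')z$ and kills the other summands. It commutes with $P$ and $Q$, so that
$e^Pe^Qe^{-P}e^{-Q}=1+[P,Q]$. Hence $H$ contains, for every $t\in\R$, the map $k_t$ which sends
$J$ to $J+tz$ and fixes the other summands. We have $k_t\cdot(A,J)=(A,J+tz)$.

Let $f:G_{\lambda_0}\to\Omega$ be the homomorphism for $k=1$. The equality $\phi(k_t)=\phi(1)$
means that $f(\exp2\pi(J+tz))=f(\exp2\pi J)$. Multiplying by $f(\exp(-2\pi J))$, we get
$f(\exp2\pi tz)=1$ for all $t$. This contradicts $df(z)=(0,z)\neq0$.
\end{proof}

\subsection{Summary: Integration of all graphs}

The strict form of Weinstein's question has the following answer.
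\begin{itemize}
\item Locally, all graphs are integrated in the loop $\Omega_n$, for every $n$.
\item Globally, all split solvable graphs are integrated in the same loop. For $n\leq2$,
there are no others.
\item For $n\geq3$, no unital manifold with tangent algebra $\E_n$ integrates all graphs. For
$n\geq4$, none integrates all solvable graphs.
\end{itemize}

\section{A loop containing all Lie groups}

\subsection{Motivation}

Both obstructions arise from elements whose adjoint action is a rotation. A rotation can be
exponentiated perfectly well in $\GL(V)$, and trouble starts only when we take its logarithm
in the BCH-formula. We therefore split the adjoint action in two. The nilpotent part goes
into $\Omega_n^{\rm an}$, and the reductive part goes into a second copy of $\GL(V)$, acting
through the rack action.

\begin{defi}
The loop $\mathcal O_n$ is the manifold $\Omega_n^{\rm an}\times\GL(V)$ with the product
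$$(p,\ell)(q,\ell')=\big(p\,(\ell\cdot q),\;\ell\ell'\big).$$
\end{defi}

This is a real analytic loop of dimension $2n^2+n$: in a division, one first solves for the
second component and then divides in $\Omega_n^{\rm an}$. The two maps
\begin{equation}\label{projections}
((a,v),\ell)\mapsto a\ell\qquad\text{and}\qquad((a,v),\ell)\mapsto\ell
\end{equation}
are homomorphisms to $\GL(V)$.

\subsection{Lie groups as subgroups of a semi-direct product}

Let $\g=\fr\rtimes\fs$ be a Levi decomposition and put $\fm=[\g,\fr]$. Recall that $\ad_x$ is
nilpotent for all $x\in\fm$. The next lemma is the nilshadow construction of Auslander and
Green \cite{AusGre}, in a form compatible with $\fs$. A splitting of this kind also underlies
Neretin's proof of Ado's Theorem \cite{Ner}. We include a proof for completeness.

\begin{lem}\label{shadow}
There is a linear map $\tau$ from $\fr$ to the derivations of $\g$ with the following
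properties:
\begin{enumerate}
\item $\tau$ vanishes on $\fm$. The operators $\tau(x)$ commute, kill $\fs$, and map $\g$ into $\fm$.
\item $\nu(x,x')=[x,x']-\tau(x)x'+\tau(x')x$ is a nilpotent Lie bracket on $\fr$. The operators
$\tau(x)$ and $\ad_y$, for $y\in\fs$, restrict to derivations of $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fr_0$ be the centralizer of $\fs$ in $\fr$, and $\fc$ a Cartan subalgebra of $\fr_0$. We have
$\fr=\fr_0+[\fs,\fr]$ and $\fr_0=\fc+[\fc,\fr_0]$, so $\fr=\fc+\fm$. For $c\in\fc$, let $\tau(c)$ be
the semisimple part of $\ad_c$ on $\g$. It is a derivation, and a polynomial in $\ad_c$ without
constant term. Hence it kills $\fs$ and takes values in $\fm$. On each generalized weight space
of the nilpotent algebra $\fc$ in $\g\otimes\C$, it acts by the value of the weight at $c$. So
$\tau$ is linear and its values commute. It vanishes on $\fc\cap\fm$, and we extend it by zero
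on $\fm$.

Put $\ft=\tau(\fr)$ and $\widehat\g=\g\rtimes\ft$. The subspace $\fn=\{x-\tau(x)\,:\,x\in\fr\}$
satisfies $[\widehat\g,\fn]\subset\fm\subset\fn$. It is therefore an ideal, and
$\widehat\g=\fn\rtimes(\ft\oplus\fs)$. Under the identification $\fn\cong\fr$, its bracket is $\nu$,
and $\ft\oplus\fs$ acts by the given operators.

The solvable algebra $\fn$ acts on $\g$ by $\ad_x-\tau(x)$. These operators are nilpotent for
$x\in\fc$ and for $x\in\fm$, hence for all $x\in\fr$ by Lie's Theorem. As $[\fn,\fn]\subset\g$,
Engel's Theorem shows that $\fn$ is nilpotent.
\end{proof}

Let $S$ be the simply connected group of $\fs$, and write $\Ad_s$ for the action of $s\in S$ on
$\g$. The image $\Ad(S)$ is closed in $\GL(\g)$, as is every connected semisimple Lie subgroup of
a general linear group. Suppose that $\dim\g=n$, and identify $\g$ with $V$ as a vector space.
Extend $\nu$ to a nilpotent bracket on $V$ by making $\fs$ central.

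\begin{prop}\label{embedding}
The simply connected group $G$ of $\g$ is the manifold $\fr\times S$ with the product
$$(x,s)(x',s')=\big(x*e^{\tau(x)}\Ad_sx',\;ss'\big),$$
where $*$ is the BCH-product of $\nu$. The map
$$\phi:G\to\mathcal O_n,\qquad\phi(x,s)=\big(j_\nu(x),\;e^{\tau(x)}\Ad_s\big)$$
is a homomorphism with discrete kernel $\{(0,s):\Ad_s=1\}$. Its image is a closed subgroup with
Lie algebra $\g$.
\end{prop}

\begin{proof}
The simply connected group of $\widehat\g$ is $(\fr,*)\rtimes(\ft\times S)$. For $t\in\ft$, we have
$x*e^t\Ad_sx'\equiv x+x'$ modulo $\fm$. Hence $(x,t,s)\mapsto t-\tau(x)$ is a homomorphism to $\ft$.
Its kernel is diffeomorphic to $\fr\times S$, carries the stated product, and has Lie algebra
$\g\subset\widehat\g$.

The operator $\ell=e^{\tau(x)}\Ad_s$ preserves $\fr$ and $\fs$ and is an automorphism of $\nu$. It
depends multiplicatively on $(x,s)$. By (\ref{equivariance}) and Proposition \ref{analytic},
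$$j_\nu(x)\,\big(\ell\cdot j_\nu(x')\big)=j_\nu(x*\ell x'),$$
so $\phi$ is a homomorphism. Finally, extend $\tau$ by zero on $\fs$ and consider the smooth map
\begin{equation}\label{pi}
\pi_\tau:\mathcal O_n\to V\times\GL(V),\qquad((a,v),\ell)\mapsto(v,e^{-\tau(v)}\ell).
\end{equation}
It sends $\phi(x,s)$ to $(x,\Ad_s)$. Thus $\phi$ induces a closed embedding of $\fr\times\Ad(S)$.
\end{proof}

\noindent{\bf Example:} For the oscillator algebra $\lambda_1$ of Proposition \ref{solvable}, the
operator $\tau(J)$ is the rotation generator $A$, and $\nu$ is the Heisenberg bracket with $J$
central. The copies of $G_{\lambda_0}$ and $G_{\lambda_1}$ in $\mathcal O_n$ still share a
one-parameter subgroup. But $\exp2\pi J$ is now mapped to $((1,2\pi J),1)$, and no logarithm of a
rotation is taken.

\subsection{Changing the tangent algebra}

The tangent algebra of $\mathcal O_n$ is a semi-direct product of $\E_n$ with $\gl(V)$. The following
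lemma will allow us to return to an omni-Lie algebra.

\begin{lem}\label{change}
Let $\Lambda$ be a loop and $\mathcal K$ a family of closed subgroups. Suppose that there is a
neighborhood $U$ of $1$ such that $\Log(K\cap U)\subset T_1K$ for all $K\in\mathcal K$. Let $[\,,]'$
be a skew-symmetric bracket on $T_1\Lambda$ which agrees with the tangent bracket on each $T_1K$.
Then the manifold $\Lambda$ carries a loop structure with the same unit and with tangent bracket
$[\,,]'$, which agrees with the given product on each $K\in\mathcal K$.
\end{lem}

\begin{proof}
Shrink $U$ and identify it by $\Log$ with a ball in $T_1\Lambda$. Put $\omega=\frac12([\,,]'-[\,,])$.
Choose a smooth function $\kappa$ with support in the open unit ball and equal to $1$ near $0$. For
small $\varepsilon>0$, define
$$p\bullet q=pq+\kappa(p/\varepsilon)\,\kappa(q/\varepsilon)\,\omega(p,q)\qquad\text{if }|p|,|q|<\varepsilon,$$
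and $p\bullet q=pq$ otherwise. This product is smooth and has the same unit. Its bilinear term is
$\beta+\omega$, so its tangent bracket is $[\,,]'$. If $p,q\in K\cap U$, then $p,q\in T_1K$ in our chart
and $\omega(p,q)=0$. Hence the product on $K$ is unchanged.

The added term is $O(\varepsilon^2)$ and its first derivatives are $O(\varepsilon)$. Thus for every $p$,
the map $q\mapsto L_p^{-1}(p\bullet q)$ is the identity outside the $\varepsilon$-ball, and inside the ball
its derivative differs from the identity by $O(\varepsilon)$, uniformly in $p$. For small $\varepsilon$, it is
therefore a diffeomorphism. The same argument applies to right translations.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{main}
\begin{enumerate}
\item There is a smooth loop with tangent algebra $\E_{3n}$ such that every real Lie algebra of
dimension at most $n$ is isomorphic to an isotropic subalgebra of $\E_{3n}$ which is tangent to a
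closed subgroup.
\item There is a real analytic loop of dimension $O(n^2)$ which contains every simply connected Lie
group of dimension at most $n$ as a closed subgroup.
\item A unital manifold which contains a closed subgroup for every Lie algebra of dimension $n$ has
dimension at least $\frac{2}{27}n^2-O(n)$.
\end{enumerate}
\end{theo}

\begin{proof}
In the first two assertions, it is enough to treat dimension exactly $n$, since we may take the
product with a vector group.

\medskip
\noindent(1) \emph{Normal forms.} Up to isomorphism, there are finitely many pairs consisting of a
semisimple Lie algebra $\fs$ and an $\fs$-module $\fr$ with $\dim\fr+\dim\fs=n$. For each of them, fix an
identification $V=\fr\oplus\fs$, which we call a \emph{model}. A model determines the injective map
$\ad:\fs\to\gl(V)$ and the group $\Ad(S)$. Choose a linear map $\Sigma:\gl(V)\to V$ such that
$$\theta_0(x+y)=x+\Sigma(\ad_y)\qquad(x\in\fr,\ y\in\fs)$$
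is invertible for every model. This is possible because each model imposes a non-empty Zariski open
condition on $\Sigma$.

Identify each Lie algebra $\g$ of dimension $n$ with $V$ according to its model. Rescaling this
identification on $\fr$ preserves the model and multiplies $\tau$, $\nu$ and the bracket of $\fr$ by an
arbitrary positive factor. For $X=x+y\in\g$, put
$$D(X)=\tau(x)+\ad_y,\qquad\theta(X)=x+\Sigma(D(X)).$$
After rescaling, we may assume that $\tau$, $\nu$, the bracket of $\g$, $\theta$ and $\theta^{-1}$ are
bounded independently of $\g$. We fix one such normal form for each isomorphism class.

\medskip
\noindent\emph{The subgroups.} Let $\Lambda=\mathcal O_n\times\GL(V)\times\R^d$ be the product loop, with
$d=6n^2+2n$, so that $\dim\Lambda=\dim\E_{3n}$. Define
$$\Phi:G\to\Lambda,\qquad\Phi(g)=\big(\phi(g),\;\theta\,\Ad_g\,\theta^{-1},\;0\big).$$
The kernel of $\phi$ is central. By Proposition \ref{embedding}, $K=\Phi(G)$ is therefore a closed
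subgroup with Lie algebra $\g$. Composing (\ref{pi}) with the projection $\Lambda\to\mathcal O_n$, we
obtain a map, again denoted $\pi_\tau$, which sends $K$ bijectively onto the closed submanifold
$M=\fr\times\Ad(S)$. This submanifold depends only on the model.

We claim that these subgroups satisfy the hypothesis on $U$ in Lemma \ref{change}. Fix a model. By
Lemma \ref{exp}, the map
$$F(X)=\pi_\tau\big(\Exp(d\Phi(X))\big)$$
takes values in $M$. Its derivative at $0$ is $x+y\mapsto(x,\ad_y)$, an isomorphism onto $T_{(0,1)}M$
which is independent of $\g$. Since $d\Phi$ and $\tau$ are uniformly bounded, the second derivatives of
$F$ are uniformly bounded on a fixed ball $\mathcal B$ around $0$. Choose $\mathcal B$ so small that
$\Log\circ\Exp$ is the identity on all $d\Phi(\mathcal B)$. By the inverse function theorem, $F(\mathcal B)$
contains a neighborhood $W$ of $(0,1)$ in $M$ which is independent of $\g$. For $U$ small enough, we have
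$\pi_\tau(U)\cap M\subset W$ for all $\g$. Then every point of $K\cap U$ is of the form $\Exp(d\Phi(X))$ with
$X\in\mathcal B$, and its logarithm lies in $T_1K$. As there are finitely many models, the claim follows.

\medskip
\noindent\emph{The bracket.} Write the elements of $T_1\Lambda$ as $(A,v,D,A',r)$. The linear map
$$(A,v,D,A',0)\mapsto\Big(\mathrm{diag}(A',\,A+D,\,D),\;(v+\Sigma(D),0,0)\Big)$$
is injective. Extend it to a linear isomorphism $\Theta:T_1\Lambda\to\E_{3n}$. We have
$$d\Phi(X)=\big(\ad^\nu_x,\;x,\;D(X),\;\theta\,\ad_X\,\theta^{-1},\;0\big),$$
so that $\Theta\circ d\Phi=(\rho,p)$ with
$$\rho(X)=\mathrm{diag}\big(\theta\,\ad_X\,\theta^{-1},\;\ad^\nu_x+D(X),\;D(X)\big),\qquad p(X)=(\theta X,0,0).$$
Here $\rho$ is a representation of $\g$, because the maps (\ref{projections}) are homomorphisms. Moreover
$\rho(X)p(Y)=p([X,Y])$. By Lemma \ref{graph}, $\Theta(T_1K)$ is an isotropic subalgebra of $\E_{3n}$, and
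$\Theta$ preserves brackets on $T_1K$. Now apply Lemma \ref{change} to the pull-back of (\ref{omni}) by $\Theta$.

\medskip
\noindent(2) Let $P_n$ be the product of all simply connected simple real Lie groups $H$ of dimension at
most $n$, each taken $\lfloor n/\dim H\rfloor$ times. By the classification, there are $O(n)$ such groups
$H$: the complex types have rank $O(\sqrt n)$, and the number of real forms of a type is at most linear in
its rank. Hence $\dim P_n=O(n^2)$. Every simply connected semisimple group $S$ of dimension at most $n$ is a
direct factor of $P_n$. With the notation of Proposition \ref{embedding}, the homomorphism
$$G\to\mathcal O_n\times P_n,\qquad(x,s)\mapsto(\phi(x,s),s)$$
is a closed embedding, since $x$ and $s$ occur among its components.

\medskip
\noindent(3) We count $2$-step nilpotent brackets, as in \cite{Hig}. Let $T\cong\R^N$ be the tangent algebra
of the manifold. Write $n=p+q$ with $q=\lfloor n/3\rfloor$. Every $\mu\in\mathrm{Hom}(\Lambda^2\R^p,\R^q)$ is a Lie
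bracket on $\R^p\oplus\R^q$. By hypothesis, it is induced by some injective linear map $f:\R^n\to T$, and it is
recovered from $f$ by
$$\mu(x,y)=(f^tf)^{-1}f^t\,[fx,fy].$$
The component of the right hand side in $\mathrm{Hom}(\Lambda^2\R^p,\R^q)$ thus defines a smooth surjection from
an open subset of $\R^{nN}$ onto this space. By Sard's Theorem, $nN\geq q\binom p2=\frac2{27}n^3-O(n^2)$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(a)] The subgroups in (1) are the quotients of the simply connected groups by the finite or infinite
discrete kernel of $\phi$. For solvable Lie algebras this kernel is trivial, so the factor $P_n$ in (2) is
needed only for the Levi factor.
\item[(b)] The loops $\Omega_n$ and $\mathcal O_n$ are $\GL(V)$-equivariant constructions. The loop in (1)
depends on the choice of normal forms, and it integrates only selected subalgebras of $\E_{3n}$. By Theorem
\ref{dichotomy}, some selection is unavoidable.
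\end{enumerate}
\end{rem}

\end{document}
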